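\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\CV}[1]{\operatorname{Conv}_{\mathrm{c}}^{#1}(\R^{#1})}
\newcommand{\Knn}{\mathcal{K}_n^n}
\newcommand{\Ind}{\mathrm{I}^\infty}
\newcommand{\Mom}[2]{M_{#1}^{#2-1}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Isometries between Spaces of Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

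\begin{abstract}
We determine all isometries, surjective or not, between spaces of coercive convex functions equipped with the $L^p$ analogs of the symmetric difference metric. The two spaces may have arbitrary dimensions, exponents in $(0,\infty)$ and weight functions. This extends a theorem of Li and Mussnig, which covers maps of one space into itself for $p=1$. In equal dimensions every isometry is induced by an affinity. Isometries into higher dimensions come from cylinders and cones, and $p=1$ is the only exponent for which they need not be weighted composition operators. For $p=\infty$ we show that the surjective isometries of a space onto itself are induced by affinities and that surjectivity cannot be omitted.
\end{abstract}

\section{Introduction}
Let $\Knn$ be the set of compact, convex subsets of $\Rn$ with non-empty interior and let $V_n$ denote volume. The \emph{symmetric difference metric} assigns to $K,L\in\Knn$ the distance $V_n(K\Delta L)$. By a theorem of Gruber \cite{gruber}, the only distance preserving maps of this space into itself are those induced by volume preserving affinities. See Weisshaupt \cite{weisshaupt} for further work on isometries of symmetric difference metrics and Gruber and Lettl \cite{gruber_lettl} for the Hausdorff metric.

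\medskip

Li and Mussnig \cite{li_mussnig} carried this metric over to the space $\CV{n}$ of lower semicontinuous, convex functions $u:\Rn\to\R\cup\{+\infty\}$ that are coercive, i.e., $u(x)\to+\infty$ as $|x|\to\infty$, and whose domain $\dom u=\{u<+\infty\}$ has interior points. For $n\geq 1$ and $p\in(0,\infty)$, let $\Mom{p}{n}$ be the set of continuous, strictly decreasing functions $\zeta:\R\to(0,\infty)$ with $\int_0^\infty\zeta(t)^p\,t^{n-1}\d t<\infty$. We put $\zeta(+\infty)=0$ and
$$\delta_{\zeta,p}(u,v)=\|\zeta(u)-\zeta(v)\|_p$$
for $u,v\in\CV{n}$. For $p\geq 1$ it is shown in \cite{li_mussnig} that this is a metric which induces epi-convergence. For $p<1$ its $p$th power is a metric. In all cases we call a map
\begin{equation}\label{eq:I}
I:(\CV{n},\delta_{\zeta,p})\to(\CV{m},\delta_{\eta,q})
\end{equation}
an \emph{isometry} if $\delta_{\eta,q}(I(u),I(v))=\delta_{\zeta,p}(u,v)$ for all $u,v$. Surjectivity is not required.

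The isometries with $m=n$, $\eta=\zeta$ and $p=q=1$ were classified in \cite[Theorem 1.2]{li_mussnig}. That proof adapts Gruber's argument and relies on $\delta_{\zeta,1}$ being a measure of the symmetric difference of epigraphs. We know of no earlier classification for any other choice of the parameters. Our first result covers every finite exponent, including the Hilbertian case $p=2$. An \emph{affinity} is a bijective affine map $\alpha$, and $\det\alpha$ is the determinant of its linear part.

\begin{theorem}\label{thm:equal}
Let $n\geq1$, $p\in(0,\infty)$ and $\zeta,\eta\in\Mom{p}{n}$. A map $I$ from $(\CV{n},\delta_{\zeta,p})$ to $(\CV{n},\delta_{\eta,p})$ is an isometry if and only if there is an affinity $\alpha$ of $\Rn$ such that
$$f(t)=\eta^{-1}\big(\zeta(t)/|\det\alpha|^{1/p}\big)$$
is well-defined and convex on $\R$ and $I(u)=f(u\circ\alpha^{-1})$ for every $u\in\CV{n}$.
\end{theorem}

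This is a special case of our main result, in which no relation between the two spaces is assumed. Integrals over $\R^0=\{0\}$ are understood as evaluation at $0$.

\begin{theorem}\label{thm:main}
Let $n,m\geq 1$, $p,q\in(0,\infty)$, $\zeta\in\Mom{p}{n}$ and $\eta\in\Mom{q}{m}$. A map $I$ as in \eqref{eq:I} is an isometry if and only if $q=p$, $m\geq n$ and, for every $u\in\CV{n}$,
\begin{equation}\label{eq:form}
I(u)(\alpha(x,y))=f\Big(y,\,u\Big(\frac{x}{\ell(y)}\Big)\Big)\qquad\text{for a.e. }(x,y)\in\Rn\times\R^{m-n}.
\end{equation}
Here the affinity $\alpha:\Rn\times\R^{m-n}\to\R^m$, the affine function $\ell:\R^{m-n}\to\R$ and the function $f:\{\ell>0\}\times\R\to\R\cup\{+\infty\}$ are independent of $u$ and satisfy the following conditions.
\begin{enumerate}[label=(\roman*)]
\item\label{it:convex} Each $f(y,\cdot)$ is non-decreasing, and $(y,t)\mapsto f(y,t/\ell(y))$ is convex with open domain.
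\item\label{it:norm} For every $t\in\R$,
$$|\det\alpha|\int_{\{\ell>0\}}\eta(f(y,t))^p\,\ell(y)^n\d y=\zeta(t)^p.$$
\item\label{it:product} If $p\neq1$, then $\eta(f(y,t))=w(y)\zeta(t)$ for some $w:\{\ell>0\}\to[0,\infty)$.
\end{enumerate}
\end{theorem}

The right-hand side of \eqref{eq:form} is read as $+\infty$ if $\ell(y)\leq0$ or $u(x/\ell(y))=+\infty$. It is a convex function, and $I(u)\circ\alpha$ is its lower semicontinuous hull. Geometrically, $u$ is spread along the parallel fibers of a cylinder if $\ell$ is constant and along the fibers of a cone otherwise. Cones occur for every $p$, even with $\eta=\zeta$ (Example~\ref{ex:cone}). For $p=1$ the factorization in \ref{it:product} can fail (Example~\ref{ex:epi}).

We note two consequences. The first says that for $p\neq1$ an isometric embedding of log-concave functions is a tensor product with a fixed log-concave function, up to an affinity.

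\begin{corollary}\label{cor:logconcave}
Let $\zeta(t)=\eta(t)=e^{-t}$, $m>n$ and $p=q\neq1$. A map $I$ as in \eqref{eq:I} is an isometry if and only if
$$I(u)(\alpha(x,y))=u(x)+v(y)$$
for an affinity $\alpha$ and a function $v\in\CV{m-n}$ with $|\det\alpha|\int e^{-pv(y)}\d y=1$.
\end{corollary}

The second says that the distance determines the dimension, the exponent and, up to normalization, the weight function.

\begin{corollary}\label{cor:isometric}
A surjective isometry as in \eqref{eq:I} exists if and only if $m=n$, $q=p$ and there are $a,c>0$ and $b\in\R$ with $\eta(at+b)=c\,\zeta(t)$ for every $t\in\R$.
\end{corollary}

\begin{remark}
Our first step, in which an equidistant sequence is played against a selection theorem, is modeled on \cite{gruber} and \cite{li_mussnig}. The remaining argument does not use their characterization of parallelotopes. We instead pass from disjointness of supports to a point map, an idea that goes back to Banach and Lamperti \cite{lamperti} for linear isometries. For surjective isometries between positive parts of unit spheres of $L^p$-spaces see \cite{leung_ng_wong}. Fractional linear maps such as $x/\ell(y)$ also govern order isomorphisms of convex functions on convex domains \cite{artstein_florentin_milman}.
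\end{remark}

Finally, we consider the endpoint $\delta_{\zeta,\infty}(u,v)=\sup_{\Rn}|\zeta(u)-\zeta(v)|$. The second part of the next result shows that the range of $p$ in Theorem~\ref{thm:equal} cannot be enlarged.

\begin{theorem}\label{thm:infty}
Let $n\geq 1$ and let $\zeta:\R\to(0,\infty)$ be continuous and strictly decreasing with $\lim_{t\to\infty}\zeta(t)=0$. The surjective isometries of $(\CV{n},\delta_{\zeta,\infty})$ onto itself are precisely the maps $u\mapsto u\circ\alpha^{-1}$, where $\alpha$ is an affinity of $\Rn$. This space also has isometries into itself that are not of the form $u\mapsto f(u\circ\alpha^{-1})$.
\end{theorem}

We do not classify the non-surjective isometries for $p=\infty$. Example~\ref{ex:peano} shows that they can even lower the dimension.

\medskip

Section~\ref{se:prelim} contains background material and a selection theorem. Theorems~\ref{thm:equal} and~\ref{thm:main} and their corollaries are proved in Section~\ref{se:iso}, and Theorem~\ref{thm:infty} is proved in Section~\ref{se:sup}.

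\section{Preliminaries}\label{se:prelim}
We write $B(x,r)$ for the closed Euclidean ball with center $x$ and radius $r$, and we set $Q_j=[-j,j]^n$. All cubes are closed and axis-parallel. A \emph{polyhedron} is an intersection of finitely many closed half-spaces. The function $\chi_A$ equals $1$ on $A$ and $0$ elsewhere, while $\Ind_A$ equals $0$ on $A$ and $+\infty$ elsewhere.

\subsection{Convex Sets and Convex Functions}
For the standard facts in this subsection we refer to \cite{rockafellar,schneider}. The boundary of a convex set is a null set. An unbounded, open, convex set contains a ray starting at any given one of its points. A ray that starts in an open, convex set and stays in its closure stays in the set itself.

Unless stated otherwise, convex functions take values in $\R\cup\{+\infty\}$. We call a convex function \emph{open} if its domain is open. An open convex function that is bounded from above on a line is invariant under all translations parallel to that line. If $v$ is convex and $\dom v$ has interior points, let $v^\circ$ be the open convex function that equals $v$ on $\interior\dom v$ and $+\infty$ elsewhere. Then $v$ and $v^\circ$ have the same lower semicontinuous hull. This hull is convex, does not take the value $-\infty$, and agrees with $v$ off the boundary of $\dom v$.

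The next lemma will be used throughout to remove exceptional null sets.

\begin{lemma}\label{le:ae}
Let $U\subseteq\R^m$ be open. If $C$ is open and convex and $U\setminus C$ is a null set, then $U\subseteq C$. If $v,w$ are open convex functions and $v\leq w$ a.e.\ on $U$, then $v\leq w$ on $U$.
\end{lemma}
\begin{proof}
The set $U$ lies in the interior of the closure of $C$, which is $C$. For the functions this gives $U\cap\dom w\subseteq\dom v$, and both are continuous on $U\cap\dom w$.
\end{proof}

\begin{lemma}\label{le:coercive}
Let $\eta\in\Mom{q}{m}$ and let $v\not\equiv+\infty$ be an open convex function on $\R^m$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item some non-empty set $\{v<c\}$, $c\in\R$, is bounded;
\item $v(z)\geq a|z|+b$ for some $a>0$, $b\in\R$ and all $z$;
\item $\eta(v)\in L^q(\R^m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) holds, convexity along rays from a point of $\{v<c\}$ gives linear growth outside a ball. Inside the ball $v$ is bounded below, since it has an affine minorant. This proves (b). Polar coordinates show that (b) implies (c). If (c) holds, the open convex sets $\{v<c\}$ have finite volume and are therefore bounded.
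\end{proof}

We also need the fundamental theorem of affine geometry \cite[Theorem 2.6.3]{berger}: for $n\geq2$, a bijection of $\Rn$ that maps collinear points to collinear points is affine.

\subsection{$L^p$-Spaces}
If $p\in(0,\infty)\setminus\{1\}$ and $g,h\in L^p$ are non-negative with $\|g+h\|_p=\|g\|_p+\|h\|_p$, then $g$ and $h$ are proportional. This is the equality case of Minkowski's inequality for $p>1$ and of its reverse form for $p<1$. The following is a form of the Brezis--Lieb lemma.

\begin{lemma}[\cite{brezis_lieb}, Theorem 1]\label{le:BL}
Let $q\in(0,\infty)$. If $h_j$ is bounded in $L^q$ and $h_j\to0$ a.e., then $\|g-h_j\|_q^q-\|h_j\|_q^q\to\|g\|_q^q$ for every $g\in L^q$.
\end{lemma}

\subsection{A Selection Theorem}

\begin{lemma}\label{le:selection}
Let $q\in(0,\infty)$, $\eta\in\Mom{q}{m}$ and $v_j\in\CV{m}$. If $\eta(v_j)$ is bounded in $L^q$, then it has a subsequence that converges in $L^q$ or converges to $0$ a.e.
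\end{lemma}
\begin{proof}
If $\eta(v_j)\to0$ in measure on every ball, then a subsequence tends to $0$ a.e. Otherwise there are $t_0\in\R$ and a ball $B$ such that the volumes of $\{v_j\leq t_0\}\cap B$ stay away from $0$ along a subsequence. By the Blaschke selection theorem, after a translation and passage to a further subsequence, there is $r>0$ with $v_j\leq t_0$ on $B(0,r)$ for all $j$.

The convex sets $\{v_j\leq t_0+1\}$ contain $B(0,r)$ and have bounded volumes, so they lie in the interior of a common ball $B(0,R)$. Convexity yields
$$v_j(z)\geq t_0+|z|/R\qquad\text{for }|z|\geq R.$$
The functions $\eta(v_j)$ are also uniformly bounded. This is clear if $\eta$ is bounded. If it is not, observe that $v_j\leq(t_0+\min v_j)/2$ on a ball of radius $r/2$, so the bound on $\|\eta(v_j)\|_q$ gives a lower bound for $\min v_j$. Thus the functions $\eta(v_j)$ have a common majorant in $L^q$.

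By the Blaschke selection theorem and a diagonal argument, we may assume that for every rational $s>0$ the sets $\{\eta(v_j)\geq s\}$ are eventually empty or converge in the Hausdorff metric. Their characteristic functions then converge a.e. Hence $\eta(v_j)$ converges a.e.\ and, by dominated convergence, in $L^q$.
\end{proof}

\section{Isometries}\label{se:iso}
We begin with two examples for Theorem~\ref{thm:main}. In both, $m=n+1$ and $\eta=\zeta$.

\begin{example}\label{ex:cone}
Let $\varphi(t)=t$ for $t\geq1$ and $\varphi(t)=(1+e^{2t-2})/2$ for $t\leq1$. This function is convex, strictly increasing and larger than $1/2$. Let $\zeta=\varphi^{-N}$ with $Np>n+1$, let $\ell(y)=y$, and let $f(y,t)=y\varphi(t)$ for $y>2$ and $f(y,t)=+\infty$ otherwise. The function $y\varphi(t/y)$ is convex, and $\zeta(f(y,t))=y^{-N}\zeta(t)$ for $y>2$. Hence \ref{it:convex}--\ref{it:product} hold for a suitable value of $|\det\alpha|$. The domain of $I(\Ind_K)$ is an affine image of a truncated cone over $K$.
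\end{example}

\begin{example}\label{ex:epi}
Let $p=1$, $\zeta(t)=e^{-t}$, $\ell\equiv1$ and $\alpha=\mathrm{id}$. Put $f(y,t)=y$ for $y>t$ and $f(y,t)=+\infty$ otherwise. Then \ref{it:convex} and \ref{it:norm} hold, but $\zeta(f(y,t))$ is not of the form $w(y)\zeta(t)$. The isometry is $I(u)(x,y)=y+\Ind_{\operatorname{epi}u}(x,y)$, where $\operatorname{epi}u$ is the epigraph of $u$.
\end{example}

In Sections~\ref{su:norm}--\ref{su:affine} we fix an isometry $I$ as in \eqref{eq:I} and write
$$J(u)=I(u)^\circ,\qquad S(u)=\dom J(u),\qquad T(u)=\eta(J(u)).$$
Thus $S(u)=\{T(u)>0\}$ is open and convex, and $T(u)=\eta(I(u))$ a.e. For a convex function $u$ whose domain has no interior points, we set $J(u)\equiv+\infty$, $S(u)=\emptyset$ and $T(u)\equiv0$.

\subsection{Preserving the Norm}\label{su:norm}

\begin{proposition}\label{prop:norm}
We have $q=p$ and $\|T(u)\|_p=\|\zeta(u)\|_p$ for every $u\in\CV{n}$.
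\end{proposition}
\begin{proof}
Let $\varepsilon>0$ and let $u_j=\Ind_{K_j}$, where the $K_j$ are pairwise disjoint cubes with $\zeta(0)^pV_n(K_j)=\varepsilon$. Then $\|T(u_i)-T(u_j)\|_q=(2\varepsilon)^{1/p}$ for $i\neq j$. So $T(u_j)$ is bounded in $L^q$ and has no convergent subsequence. By Lemma~\ref{le:selection} we may assume that $T(u_j)\to0$ a.e.\ and that $\|T(u_j)\|_q^q$ has a limit $c(\varepsilon)$. Since also $\zeta(u_j)\to0$ pointwise, Lemma~\ref{le:BL} applies to both sides of $\|\zeta(u)-\zeta(u_j)\|_p=\|T(u)-T(u_j)\|_q$ and gives
$$\big(\|\zeta(u)\|_p^p+\varepsilon\big)^{q/p}=\|T(u)\|_q^q+c(\varepsilon)$$
for every $u\in\CV{n}$. Taking $u=u_j$ and $j\to\infty$, we find $2c(\varepsilon)=(2\varepsilon)^{q/p}$. Letting $\varepsilon\to0$ with $u$ fixed now shows $\|T(u)\|_q=\|\zeta(u)\|_p$. In particular $c(\varepsilon)=\varepsilon^{q/p}$, and therefore $2^{q/p}=2$.
\end{proof}

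\subsection{Partitions}
We show that $I$ is compatible with cutting a function into pieces and use this to construct a point map.

\begin{lemma}\label{le:partition}
Let $u,v\in\CV{n}$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:disj} If $\dom u$ and $\dom v$ have disjoint interiors, then $S(u)\cap S(v)=\emptyset$.
\item\label{it:sum} If $P_1,\ldots,P_r$ are polyhedra with pairwise disjoint interiors that cover $\Rn$, then $T(u)=\sum_iT(u+\Ind_{P_i})$ a.e.
\item\label{it:cap} If $P$ is the intersection of the closed half-spaces $H_1,\ldots,H_r$, then
$$S(u+\Ind_P)=\bigcap\nolimits_iS(u+\Ind_{H_i})\subseteq S(u),$$
and $J(u+\Ind_P)=J(u)$ on this set.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:disj} By Proposition~\ref{prop:norm}, $\|T(u)-T(v)\|_p^p=\|T(u)\|_p^p+\|T(v)\|_p^p$. Since $|a-b|^p<a^p+b^p$ for $a,b>0$, the open set $S(u)\cap S(v)$ is a null set and hence empty.

\ref{it:sum} Put $u_i=u+\Ind_{P_i}$. We have
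\begin{align*}
\int_{S(u_i)}\big(T(u)^p-|T(u)-T(u_i)|^p\big)\d z&=\|T(u)\|_p^p-\|T(u)-T(u_i)\|_p^p\\
&=\|\zeta(u)\|_p^p-\|\zeta(u)-\zeta(u_i)\|_p^p=\|\zeta(u_i)\|_p^p.
\end{align*}
The sets $S(u_i)$ are disjoint, and the right-hand sides add up to $\|T(u)\|_p^p$. Consequently
$$\int_{\R^m\setminus\bigcup_i S(u_i)}T(u)^p\d z+\sum_i\int_{S(u_i)}|T(u)-T(u_i)|^p\d z=0.$$

\ref{it:cap} Apply \ref{it:sum} to the $2^r$ cells obtained by intersecting, for each $i$, either $H_i$ or its opposite closed half-space. By \ref{it:disj} and Lemma~\ref{le:ae}, $S(u+\Ind_P)\subseteq S(u)$ and $J(u+\Ind_P)=J(u)$ on $S(u+\Ind_P)$. With $u+\Ind_{H_i}$ in place of $u$, this gives $S(u+\Ind_P)\subseteq S(u+\Ind_{H_i})$. For every other cell $P'$, the set $S(u+\Ind_{P'})$ misses some $S(u+\Ind_{H_i})$ by \ref{it:disj}. So $S(u+\Ind_P)$ contains almost all of $\bigcap_iS(u+\Ind_{H_i})$, and Lemma~\ref{le:ae} completes the proof.
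\end{proof}

Let $\Omega\subseteq\R^m$ be the union of the open sets $S(u)$, $u\in\CV{n}$.

\begin{proposition}\label{prop:pi}
There is a continuous map $\pi:\Omega\to\Rn$ such that, for every $u\in\CV{n}$ and every polyhedron $P$, we have $\pi(S(u))\subseteq\interior\dom u$ and
\begin{equation}\label{eq:local}
J(u+\Ind_P)=J(u)+\Ind_{\pi^{-1}(\interior P)}.
\end{equation}
Moreover, for every Borel set $A\subseteq\Rn$,
\begin{equation}\label{eq:push}
\int_{\pi^{-1}(A)}T(u)^p\d z=\int_A\zeta(u)^p\d x.
\end{equation}
In particular, preimages of null sets under $\pi$ are null sets.
\end{proposition}
\begin{proof}
Fix $u$ and $\theta\in\Sph$, and put $S=S(u)$. For $a\in\R$ let
$$S_a^-=S\big(u+\Ind_{\{\langle\cdot,\theta\rangle\leq a\}}\big),\qquad S_a^+=S\big(u+\Ind_{\{\langle\cdot,\theta\rangle\geq a\}}\big).$$
By Lemma~\ref{le:partition} these are disjoint, open, convex subsets of $S$ that cover almost all of $S$. The first increases with $a$ and the second decreases. By Lemma~\ref{le:ae}, if one of them is empty, then the other is $S$. If both are non-empty, then they are separated by a hyperplane $L_a$, and by the same lemma they are exactly the two parts of $S\setminus L_a$.

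The measure $\mu$ with density $T(u)^p$ has the same null sets in $S$ as Lebesgue measure, and $\mu(S_a^\pm)$ is the integral of $\zeta(u)^p$ over the corresponding half-space. Comparing measures and using Lemma~\ref{le:ae}, we obtain
$$S_a^-=\bigcup_{b<a}S_b^-,\qquad S_a^+=\bigcup_{b>a}S_b^+,\qquad S=\bigcup_{b\in\R}S_b^-=\bigcup_{b\in\R}S_b^+.$$
Hence $\pi_\theta(z)=\inf\{a\colon z\in S_a^-\}$ is finite on $S$, with $S_a^-=\{\pi_\theta<a\}$ and $S_a^+\subseteq\{\pi_\theta>a\}$.

The last inclusion is an equality. Otherwise there are $z\in S\setminus S_a^+$ and $b$ with $a<b<\pi_\theta(z)$. Then $z$ lies in none of the sets $S_a^\pm,S_b^\pm$, so all four are non-empty and $z\in L_a\cap L_b$. In a small ball around $z$ the sets $S_a^-\subseteq S_b^-$ are half-balls, which forces $L_a=L_b$ and $S_a^-=S_b^-$. But $\mu(S_a^-)<\mu(S_b^-)$, because $\{\langle\cdot,\theta\rangle=a\}$ meets $\interior\dom u$. Thus $S_a^+=\{\pi_\theta>a\}$, and $\pi_\theta$ is continuous.

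Define $\pi_u=(\pi_{e_1},\ldots,\pi_{e_n}):S\to\Rn$, where $e_1,\ldots,e_n$ is the standard basis. By Lemma~\ref{le:partition}~\ref{it:cap},
\begin{equation}\label{eq:SP}
S(u+\Ind_P)=\pi_u^{-1}(\interior P)
\end{equation}
whenever $P$ is a cube. Taking small cubes around $\pi_u(z)$, we see that $z\in S_a^-$ if $a>\langle\pi_u(z),\theta\rangle$ and $z\in S_a^+$ if $a<\langle\pi_u(z),\theta\rangle$. So $\pi_\theta=\langle\pi_u,\theta\rangle$ for every $\theta$. Therefore \eqref{eq:SP} holds for half-spaces and hence for all polyhedra. Applied to the closed half-spaces that contain $\dom u$, it gives $\pi_u(S)\subseteq\interior\dom u$.

If $z\in S(u)\cap S(v)$ and $\pi_u(z)\neq\pi_v(z)$, then disjoint cubes around these two points contradict Lemma~\ref{le:partition}~\ref{it:disj}. So the maps $\pi_u$ are restrictions of one continuous map $\pi$ on $\Omega$, and \eqref{eq:local} follows from \eqref{eq:SP} and Lemma~\ref{le:partition}~\ref{it:cap}. By Proposition~\ref{prop:norm}, the two finite measures in \eqref{eq:push} agree on open boxes and thus coincide. The last claim follows since countably many of the sets $S(u)$ cover $\Omega$.
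\end{proof}

\subsection{Cylinders}
Constant functions are not coercive, but \eqref{eq:local} allows us to define their images. For $t\in\R$ let
$$F_t=\lim_{j\to\infty}J(t+\Ind_{Q_j}),\qquad\Omega_t=\dom F_t.$$
By \eqref{eq:local} the sequence decreases and is eventually constant at each point. So $F_t$ is an open convex function, and $J(t+\Ind_P)=F_t+\Ind_{\pi^{-1}(\interior P)}$ for bounded polyhedra $P$. From \eqref{eq:push} we get
\begin{equation}\label{eq:pushF}
\int_{\pi^{-1}(A)}\eta(F_t)^p\d z=\zeta(t)^p\,V_n(A)
\end{equation}
for Borel sets $A$. If $u\in\CV{n}$ and $Q\subseteq\dom u$ is a cube, then the isometry property for $u+\Ind_Q$ and $t+\Ind_Q$ reads
\begin{equation}\label{eq:localiso}
\int_{\pi^{-1}(Q)}|T(u)-\eta(F_t)|^p\d z=\int_Q|\zeta(u)-\zeta(t)|^p\d x.
\end{equation}
We will use two further properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $A\subset\Rn$ is bounded and $c\in\R$, then $\{F_t<c\}\cap\pi^{-1}(A)$ is bounded.
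\item\label{P2} The map $\pi$ sends each segment $[z,z']\subset\Omega_t$ onto $[\pi(z),\pi(z')]$. The preimage in $\Omega_t$ of a hyperplane of $\Rn$ is the intersection of $\Omega_t$ with a hyperplane of $\R^m$.
\end{enumerate}
Property \ref{P1} holds because $I(t+\Ind_{Q_j})$ is coercive. For \ref{P2}, let $H$ be a closed half-space. The set $\Omega_t\cap\pi^{-1}(\interior H)$ is the increasing union of the sets $S(t+\Ind_{Q_j\cap H})$, so it is non-empty, open and convex. A segment is an intersection of open half-spaces, so $\pi([z,z'])\subseteq[\pi(z),\pi(z')]$, and equality follows by continuity. The preimages of two opposite open half-spaces cover almost all of $\Omega_t$. By separation and Lemma~\ref{le:ae}, they are the parts of $\Omega_t$ on the two sides of a hyperplane.

Let $E_t$ be the linear space of all $e\in\R^m$ with $F_t(\cdot+\lambda e)=F_t$ for every $\lambda\in\R$.

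\begin{proposition}\label{prop:E}
For every $z\in\Omega_t$ the map $\pi:z+E_t\to\Rn$ is bijective, and $\dim E_t=n$. In particular, $m\geq n$.
\end{proposition}
\begin{proof}
Let $x=\pi(z)$, $c>F_t(z)$ and $\theta\in\Sph$. Let $A_\varepsilon$ be the open $\varepsilon$-neighborhood of the ray $x+[0,\infty)\theta$. By \ref{P2} the open set $\Omega_t\cap\pi^{-1}(A_\varepsilon)$ is convex, and by \eqref{eq:pushF} the integral of $\eta(F_t)^p$ over it is infinite. Lemma~\ref{le:coercive} shows that the open convex set
$$C_\varepsilon=\{F_t<c\}\cap\pi^{-1}(A_\varepsilon)$$
is unbounded. So it contains a ray $z+[0,\infty)r_\varepsilon$ with $|r_\varepsilon|=1$. Let $r$ be an accumulation point of $r_\varepsilon$ as $\varepsilon\to0$. The ray $z+[0,\infty)r$ lies in the closure of every $C_\varepsilon$ and hence in every $C_\varepsilon$. Thus $F_t<c$ on this ray, and $\pi$ maps it into $x+[0,\infty)\theta$. The image is connected, contains $x$ and is unbounded by \ref{P1}, so it is all of $x+[0,\infty)\theta$.

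Let $r'$ be obtained in the same way from $-\theta$. By \ref{P2}, for every $\lambda>0$ the segment $[z+\lambda r,z+\lambda r']$ meets $\{F_t<c\}\cap\pi^{-1}(x)$. This set is bounded by \ref{P1}. Letting $\lambda\to\infty$, we obtain $0\in[r,r']$, that is, $r'=-r$. Hence $F_t<c$ on the line $z+\R r$, and so $r\in E_t$. As $\theta$ was arbitrary, $\pi(z+E_t)=\Rn$.

By \ref{P2}, preimages in $z+E_t$ of affine subspaces are affine subspaces. Since $F_t$ is constant on $z+E_t$, the preimage of a point is bounded by \ref{P1} and is therefore a single point. This point is the intersection of $z+E_t$ with $n$ hyperplanes, whence $\dim E_t\leq n$. Conversely, a complete flag of affine subspaces of $\Rn$ pulls back to a strictly increasing chain of $n+1$ non-empty affine subspaces, whence $\dim E_t\geq n$.
\end{proof}

Put $k=m-n$. For fixed $t$ we choose orthonormal coordinates $z=(\xi,y)\in\Rn\times\R^k$ with $E_t=\Rn\times\{0\}$. Then $\Omega_t=\Rn\times D_t$ with $D_t$ open and convex, and we write $F_t(y)$ for $F_t(\xi,y)$. For $y\in D_t$ let $\sigma(\cdot,y)$ be the inverse of $\pi(\cdot,y):\Rn\to\Rn$.

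\begin{lemma}\label{le:sigma}
For every $x\in\Rn$ the map $\sigma(x,\cdot)$ is affine on $D_t$. Moreover, the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:n2} If $n\geq2$, then $\sigma(x,y)=\ell(y)\,\phi x+b(y)$, where $\phi\in\operatorname{GL}(n)$, the maps $\ell$ and $b$ are affine, and $\ell>0$ on $D_t$.
\item\label{it:n1} If $n=1$, then the maps $\sigma(\cdot,y)$ are homeomorphisms, all increasing or all decreasing, and $\sigma(\cdot,\bar y)$ is affine for some $\bar y\in D_t$.
\item\label{it:vol} For every $y\in D_t$ there is $\kappa>0$ such that $V_n(\sigma(Q,y))\geq\kappa V_n(Q)$ for all cubes $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph of $\sigma(x,\cdot)$ is the set $\Omega_t\cap\pi^{-1}(x)$, which is convex by \ref{P2}. This gives the first claim.

\ref{it:n2} By \ref{P2} and the fundamental theorem of affine geometry, $\sigma(x,y)=A(y)x+b(y)$ with $A(y)\in\operatorname{GL}(n)$. By the first claim $A$ and $b$ are affine. By \ref{P2}, the sets $A(y)\theta^\perp+b(y)$ are slices of one hyperplane of $\R^m$, so $A(y)\theta^\perp$ does not depend on $y$. Fix $y_0\in D_t$ and put $\phi=A(y_0)$. Then $\phi^{-1}A(y)$ preserves every linear hyperplane and is thus a multiple $\ell(y)$ of the identity. The function $\ell$ is affine, has no zero in $D_t$, and equals $1$ at $y_0$.

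\ref{it:n1} Each $\pi(\cdot,y)$ is a continuous bijection of $\R$, and $\sigma(1,y)-\sigma(0,y)$ has constant sign on $D_t$. This proves the first part. By \ref{P1} the sublevel sets of $y\mapsto F_t(y)$ are bounded, so this function grows at least linearly. As $k=m-1$ and $\eta\in\Mom{p}{m}$, the measure $\eta(F_t(y))^p\d y$ has finite mass $M>0$ and a finite first moment. Its centroid $\bar y$ lies in $D_t$. By \eqref{eq:pushF},
$$\zeta(t)^p|x-x'|=\int_{D_t}|\sigma(x,y)-\sigma(x',y)|\,\eta(F_t(y))^p\d y=M\,|\sigma(x,\bar y)-\sigma(x',\bar y)|,$$
since the difference under the integral is affine in $y$ and has constant sign. So $\sigma(\cdot,\bar y)$ is affine.

\ref{it:vol} For $n\geq2$ this follows from \ref{it:n2}. For $n=1$ write $y=\lambda\bar y+(1-\lambda)y'$ with $y'\in D_t$ and $\lambda\in(0,1)$. Then $|\sigma(x,y)-\sigma(x',y)|\geq\lambda|\sigma(x,\bar y)-\sigma(x',\bar y)|$.
\end{proof}

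\subsection{Preserving Order}
We now compare different values of $t$. The argument uses convexity of the images and works for all exponents at once.

\begin{lemma}\label{le:monotone}
If $s<t$, then $F_s\leq F_t$ and $E_s=E_t$. Moreover, $F_t=\inf_{t'>t}F_{t'}$.
\end{lemma}
\begin{proof}
We use the coordinates associated with $t$. Let
$$u_j(x)=s+(t-s)\max\Big\{0,\frac{\max_i|x_i|}{j}-1\Big\}+\Ind_{Q_{3j}}(x).$$
Then $u_j=s$ on $Q_j$, and $|u_j-t|\leq(t-s)/j$ on each of the cubes $Q_{j,e}=2je+Q_1$, $e\in\{-1,1\}^n$. By \eqref{eq:localiso} and Fubini's theorem,
$$\int_{D_t}\sum_e\int_{\sigma(Q_{j,e},y)}|T(u_j)(\xi,y)-\eta(F_t(y))|^p\d\xi\d y\to0.$$
Along a subsequence, the sum tends to $0$ for a.e.\ $y\in D_t$. Fix such a $y$ and let $c>F_t(y)$. By Lemma~\ref{le:sigma}~\ref{it:vol}, for all large $j$ in the subsequence there are points $x_e\in Q_{j,e}$ with $J(u_j)(\sigma(x_e,y),y)<c$ for all $e$. The convex hull of the points $x_e$ contains $Q_j$, as one sees by comparing support functions. The map $\sigma(\cdot,y)$ preserves convex hulls, being affine for $n\geq2$ and a homeomorphism for $n=1$. Since $J(u_j)$ is convex, it follows that $J(u_j)<c$ on $\sigma(Q_j,y)\times\{y\}$.

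By \eqref{eq:local} we have $J(u_j)=F_s$ on $\pi^{-1}(\interior Q_j)$. Letting $j\to\infty$, we get $F_s<c$ on $\Rn\times\{y\}$. Thus $F_s\leq F_t$ a.e., and by Lemma~\ref{le:ae} everywhere. In particular, $F_s$ is bounded from above on $z+E_t$ for $z\in\Omega_t$. So $E_t\subseteq E_s$, and both spaces have dimension $n$.

Finally, $\inf_{t'>t}F_{t'}$ is an open convex function that is at least $F_t$. By \eqref{eq:pushF} and monotone convergence it equals $F_t$ a.e., and hence everywhere.
\end{proof}

From now on we use the same coordinates for all $t$. The sets $D_t$ are nested, so $D=\bigcup_tD_t$ is open and convex. The map $\sigma$ is defined on $\Rn\times D$ and is affine in $y$.

\begin{proposition}\label{prop:repr}
We have $\Omega=\Rn\times D$. For every $u\in\CV{n}$,
$$J(u)(\sigma(x,y),y)=F_{u(x)}(y)\qquad\text{for }x\in\interior\dom u,\ y\in D,$$
and $J(u)=+\infty$ at all other points.
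\end{proposition}
\begin{proof}
Let $Q\subset\interior\dom u$ be a cube on which $s\leq u\leq t$. Divide $Q$ into small cubes $C_i$ and let $t_i$ be a value of $u$ on $C_i$. By \eqref{eq:localiso} and the uniform continuity of $u$ on $Q$, the functions $\sum_i\eta(F_{t_i})\chi_{\pi^{-1}(\interior C_i)}$ converge to $T(u)$ in $L^p(\pi^{-1}(Q))$ as the mesh tends to $0$. Lemmas~\ref{le:monotone} and~\ref{le:ae} now give
$$F_s\leq J(u)\leq F_t\qquad\text{on }\pi^{-1}(\interior Q).$$
Let $z\in\Omega$ with $x=\pi(z)\in\interior\dom u$, and let $\varepsilon>0$. We apply these bounds to $u$ and to $u+\varepsilon$ on small cubes around $x$. Together with the last statement of Lemma~\ref{le:monotone}, they yield
$$J(u)(z)\leq F_{u(x)}(z)\leq J(u+\varepsilon)(z).$$
At all other points of $\R^m$ both $J(u)$ and $J(u+\varepsilon)$ are infinite, by Proposition~\ref{prop:pi}. As $u$ was arbitrary, $J(u+\varepsilon)$ is non-decreasing in $\varepsilon\geq0$. Hence $\inf_{\varepsilon>0}J(u+\varepsilon)$ is an open convex function. Since $\|T(u+\varepsilon)-T(u)\|_p=\|\zeta(u+\varepsilon)-\zeta(u)\|_p\to0$, it equals $J(u)$ a.e., and thus everywhere. Therefore $J(u)(z)=F_{u(x)}(z)$. In particular $S(u)\subseteq\bigcup_t\Omega_t=\Rn\times D$, which completes the proof.
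\end{proof}

\subsection{Affinities}\label{su:affine}

\begin{proposition}\label{prop:affine}
There are $\phi\in\operatorname{GL}(n)$ and affine maps $\ell:\R^k\to\R$ and $b:\R^k\to\Rn$ such that $\ell>0$ on $D$ and $\sigma(x,y)=\ell(y)\,\phi x+b(y)$ on $\Rn\times D$.
\end{proposition}
\begin{proof}
For $n\geq2$, the formula of Lemma~\ref{le:sigma}~\ref{it:n2} extends from $D_0$ to $D$ because both sides are affine in $y$. The function $\ell$ has no zero in $D$, since each $\sigma(\cdot,y)$ is bijective.

Let $n=1$. After a reflection we may assume that all maps $\sigma(\cdot,y)$ are increasing. Note that $\sigma$ is jointly continuous, since it is continuous in $x$ and affine in $y$. The sets $W_t=\{(y,c)\in\R^{k+1}\colon F_t(y)<c\}$ are non-empty, open, convex and decreasing in $t$. On their union $W$ define $\tau(Y)=\sup\{t\colon Y\in W_t\}$. By Lemma~\ref{le:monotone}, $W_t=\{\tau>t\}$.

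Let $x_0\in\R$ and $\lambda\neq0$, and apply Proposition~\ref{prop:repr} to $u(x)=(x-x_0)/\lambda+\Ind_{Q_j}(x)$. The strict epigraphs of the functions $J(u)$ increase with $j$, so their union
$$\big\{(\sigma(x,y),Y)\colon Y=(y,c)\in W,\ (x-x_0)/\lambda<\tau(Y)\big\}$$
is convex. With the convention $\sigma(\pm\infty,y)=\pm\infty$, this means that
\begin{equation}\label{eq:concave}
Y\mapsto\sigma(x_0+\lambda\tau(Y),y)\quad\text{is concave on $W$ if $\lambda>0$ and convex if $\lambda<0$.}
\end{equation}
If $\tau$ were $+\infty$ at one point of the open set $W$, then by concavity it would be $+\infty$ on all of $W$. Then $F_t$ would not depend on $t$, contrary to \eqref{eq:pushF}. So $\tau$ is finite. It is not constant, because no $W_t$ is empty.

Monotone functions are differentiable a.e. Hence we can choose $x_0$ such that $\sigma(\cdot,y)$ is differentiable at $x_0$ for $k+1$ affinely independent points $y\in D$, and thus for all $y\in D$. The derivative $\ell(y)$ is affine and non-negative on $D$. It is positive at the point $\bar y$ of Lemma~\ref{le:sigma}~\ref{it:n1}, and therefore positive on the open set $D$. By \eqref{eq:concave},
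$$\ell(y)\tau(Y)=\lim_{\lambda\to0^+}\frac{\sigma(x_0+\lambda\tau(Y),y)-\sigma(x_0,y)}{\lambda}$$
is concave on $W$. So $\tau$ is locally Lipschitz. As it is not constant, it is differentiable with non-zero gradient on a set of positive measure.

Let $Y=(y,c)$ be such a point and choose $Y'=(y',c')$ with $\langle\nabla\tau(Y),Y'\rangle=1$. By \eqref{eq:concave} with $x_0=-\lambda\tau(Y)$, the function
$$r\mapsto\sigma\Big(\lambda\big(\tau(Y+\tfrac r\lambda Y')-\tau(Y)\big),\,y+\tfrac r\lambda y'\Big)$$
is concave for $\lambda>0$ and convex for $\lambda<0$. As $\lambda\to\pm\infty$, its interval of definition exhausts $\R$ and it converges pointwise to $\sigma(r,y)$. Thus $\sigma(\cdot,y)$ is both concave and convex, hence affine. The points $y$ obtained in this way affinely span $\R^k$, so $\sigma(\cdot,y)$ is affine for every $y\in D$. Therefore $\sigma(x,y)=\ell(y)x+\sigma(0,y)$.
\end{proof}

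\subsection{Proof of Theorem~\ref{thm:main}}
Suppose first that $q=p$, $m\geq n$ and that $\alpha,\ell,f$ satisfy \ref{it:convex}--\ref{it:product}. Put $G(y,t)=f(y,t/\ell(y))$. The right-hand side of \eqref{eq:form} is
$$v_u(x,y)=G\big(y,\,\ell(y)\,u(x/\ell(y))\big).$$
The perspective function $\ell(y)u(x/\ell(y))$ is convex on $\Rn\times\{\ell>0\}$, and $G$ is convex and non-decreasing in its last variable. Hence $v_u$ is convex. For $s,t\in\R\cup\{+\infty\}$ we have
$$|\det\alpha|\int_{\{\ell>0\}}|\eta(f(y,s))-\eta(f(y,t))|^p\,\ell(y)^n\d y=|\zeta(s)-\zeta(t)|^p.$$
For $p\neq1$ this follows from \ref{it:norm} and \ref{it:product}. For $p=1$ it follows from \ref{it:norm}, as the difference under the integral has constant sign. Substituting $\ell(y)x$ for $x$ and using Fubini's theorem, we obtain
\begin{align*}
\|\eta(v_u\circ\alpha^{-1})\|_p&=\|\zeta(u)\|_p,\\
\|\eta(v_u\circ\alpha^{-1})-\eta(v_{u'}\circ\alpha^{-1})\|_p&=\delta_{\zeta,p}(u,u')
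\end{align*}
for $u,u'\in\CV{n}$. By the first identity and Lemma~\ref{le:coercive}, the lower semicontinuous hull of $v_u\circ\alpha^{-1}$ belongs to $\CV{m}$. By the second, \eqref{eq:form} defines an isometry.

\medskip

Now let $I$ be an isometry. Propositions~\ref{prop:norm} and~\ref{prop:E} give $q=p$ and $m\geq n$. With $\phi,\ell,b$ from Proposition~\ref{prop:affine}, set $\alpha(x,y)=(\phi x+b(y),y)$. Then $\alpha(x,y)=(\sigma(x/\ell(y),y),y)$ for $y\in D$. Let $f(y,t)=F_t(y)$, which is $+\infty$ for $y\notin D$. Now \eqref{eq:form} follows from Proposition~\ref{prop:repr}, and \ref{it:norm} follows from \eqref{eq:pushF}.

By Lemma~\ref{le:monotone} each $f(y,\cdot)$ is non-decreasing. For $u_j(x)=x_1+\Ind_{Q_j}(x)$, Proposition~\ref{prop:repr} shows that the open convex functions $J(u_j)\circ\alpha$ decrease pointwise to $(x,y)\mapsto f(y,x_1/\ell(y))$. So this function is convex with open domain, which proves \ref{it:convex}.

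Finally, let $p\neq1$, let $s<t$ and let $Q$ be a cube. The functions $g=T(t+\Ind_Q)$ and $h=T(s+\Ind_Q)-g$ are non-negative, and
$$\|g\|_p+\|h\|_p=\zeta(t)V_n(Q)^{1/p}+(\zeta(s)-\zeta(t))V_n(Q)^{1/p}=\|g+h\|_p.$$
Hence they are proportional, and comparing norms gives $g+h=(\zeta(s)/\zeta(t))\,g$. As $Q$ is arbitrary, $\eta(F_s)/\zeta(s)=\eta(F_t)/\zeta(t)$ a.e. By Lemma~\ref{le:ae} we get $\Omega_s=\Omega_t$, and by continuity the identity holds everywhere. This is \ref{it:product}.\hfill$\square$

\subsection{Proofs of Theorem~\ref{thm:equal} and the Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
If $m=n$, then $\ell$ is a positive constant, which can be absorbed into $\alpha$. Condition \ref{it:norm} becomes $|\det\alpha|\,\eta(f(t))^p=\zeta(t)^p$. It determines $f$ and implies \ref{it:product}, and \ref{it:convex} then says that $f$ is convex. Since $f(u\circ\alpha^{-1})$ is lower semicontinuous, \eqref{eq:form} holds everywhere.
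\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logconcave}]
The stated maps are isometries by Fubini's theorem. Conversely, \ref{it:product} gives $f(y,t)=t+v(y)$ with $v=-\log w$. By \ref{it:convex} the function $t/\ell(y)+v(y)$ is convex with open domain. Comparing its values at $(y,t)$, $(y',-t)$ and their midpoint, where $y,y'\in\dom v$, we get
$$2v\Big(\frac{y+y'}2\Big)\leq t\Big(\frac1{\ell(y)}-\frac1{\ell(y')}\Big)+v(y)+v(y')$$
for every $t\in\R$. So $\ell$ is constant. It remains to absorb $\ell$ into $\alpha$, to replace $v$ by its lower semicontinuous hull, and to use \ref{it:norm} and Lemma~\ref{le:coercive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isometric}]
Let $I$ be a surjective isometry. Theorem~\ref{thm:main}, applied to $I$ and $I^{-1}$, gives $m=n$ and $q=p$. The increasing convex functions that Theorem~\ref{thm:equal} associates with $I$ and $I^{-1}$ are inverse to each other, and hence affine. Thus $f(t)=at+b$ with $a>0$, and $\eta(at+b)=|\det\alpha|^{-1/p}\zeta(t)$. Conversely, if $\eta(at+b)=c\,\zeta(t)$ and $|\det\alpha|=c^{-p}$, then $u\mapsto a\,u\circ\alpha^{-1}+b$ is a surjective isometry.
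\end{proof}

\section{The Supremum Metric}\label{se:sup}
Let $\zeta$ be as in Theorem~\ref{thm:infty} and put $A=\sup\zeta\in(0,+\infty]$. We identify $(\CV{n},\delta_{\zeta,\infty})$ with $X=\{\zeta(u)\colon u\in\CV{n}\}$, equipped with the supremum norm $\|\cdot\|$. For $g\in X$ we have $\|g\|<A$. If $0<s<\|g\|$, then $\{g\geq s\}$ belongs to $\Knn$ and is the closure of $\{g>s\}$.

\subsection{Isometries That Are Not Surjective}
The first example is a counterpart of the Hausdorff isometries $K\mapsto K+C$ in \cite{gruber_lettl}.

\begin{example}\label{ex:add}
Let $I(u)(x)=\min_{B(x,1)}u$, so that $\{I(u)\leq t\}=\{u\leq t\}+B(0,1)$. This is the infimal convolution of $u$ and $\Ind_{B(0,1)}$, and it belongs to $\CV{n}$. For $g,h\in X$ we have $\|g-h\|\leq\varepsilon$ if and only if
$$\{g\geq s+\varepsilon\}\subseteq\{h\geq s\}\quad\text{and}\quad\{h\geq s+\varepsilon\}\subseteq\{g\geq s\}\qquad\text{for all }s>0.$$
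For compact convex sets, $K\subseteq L$ is equivalent to $K+B(0,1)\subseteq L+B(0,1)$. Hence $I$ is an isometry. The domain of every $I(u)$ contains a unit ball, so $I$ is not of the form $u\mapsto f(u\circ\alpha^{-1})$.
\end{example}

\begin{example}\label{ex:peano}
Let $\zeta(t)=1-t$ for $t\leq0$ and $\zeta(t)=e^{-t}$ for $t\geq0$. Let $\gamma:\mathbb S^1\to\Rn\cup\{\infty\}$ be a continuous surjection onto the one-point compactification. For $u\in\CV{n}$ put $b_u=-\zeta(u\circ\gamma)$, where $u(\infty)=+\infty$. This function is bounded, non-positive and lower semicontinuous. On the closed unit disc, let $I(u)$ be the supremum of all affine functions that are at most $b_u$ on $\mathbb S^1$. Outside the disc let $I(u)=+\infty$.

Then $I(u)\in\CV{2}$, and on the disc we have $I(u)\leq0$ and $|I(u)-I(v)|\leq\sup|b_u-b_v|$. For $z_0\in\mathbb S^1$ and $\varepsilon>0$, the affine function $b_u(z_0)-\varepsilon-N(1-\langle\cdot,z_0\rangle)$ is at most $b_u$ on $\mathbb S^1$ when $N$ is large. So $I(u)=b_u$ on $\mathbb S^1$. Thus $I$ is an isometry from $(\CV{n},\delta_{\zeta,\infty})$ into $(\CV{2},\delta_{\zeta,\infty})$ for every $n$.
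\end{example}

\subsection{Level Sets}

\begin{lemma}\label{le:levels}
Let $T:X\to X$ be a surjective isometry. Then $\|Tg\|=\|g\|$ for all $g\in X$, and there is a bijection $\Theta$ of $\Knn$, preserving inclusion in both directions, such that
$$\{Tg\geq s\}=\Theta(\{g\geq s\})\qquad\text{for }g\in X\text{ and }0<s<\|g\|.$$
\end{lemma}
\begin{proof}
Let $\bar X$ be the uniform closure of $X$. A non-zero $g\in\bar X$ is upper semicontinuous, vanishes at infinity and is positive on an open set. It has the form $\zeta(u)$ with $u:\Rn\to[-\infty,+\infty]$ lower semicontinuous and convex, where $\zeta(-\infty)=A$. If $u>-\infty$, then $g\in X$. If $u$ takes the value $-\infty$, then $A<\infty$ and $u$ has no finite values \cite[Corollary 7.2.1]{rockafellar}. Hence
$$\bar X\setminus X=\begin{cases}\{0\}&\text{if }A=\infty,\\ \{0\}\cup\{A\chi_K\colon K\in\Knn\}&\text{if }A<\infty.\end{cases}$$
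The map $T$ extends to a surjective isometry of $\bar X$, which permutes $\bar X\setminus X$. In this set, only $0$ has distance less than $A$ from every element of $X$. So $T0=0$, and $T$ preserves the norm.

\medskip

Suppose that $A<\infty$, and normalize so that $A=1$. Define $\Theta$ by $T\chi_K=\chi_{\Theta(K)}$. For $g\in X$,
$$\|g-\chi_K\|=\max\Big\{1-\inf_Kg,\ \sup_{\Rn\setminus K}g\Big\},$$
which is less than $1$ exactly when $\inf_Kg>0$. So $K\subseteq L$ holds if and only if $\|g-\chi_L\|<1$ implies $\|g-\chi_K\|<1$ for all $g\in X$. Thus $\Theta$ and $\Theta^{-1}$ preserve inclusion.

Now let $K=\{g\geq s\}$. Then $\|Tg-\chi_{\Theta(K)}\|=\|g-\chi_K\|\leq\max\{1-s,s\}$. For $s\leq1/2$ this gives $\Theta(K)\subseteq\{Tg\geq s\}$. For $s\geq1/2$ it gives $\{Tg>s\}\subseteq\Theta(K)$, and hence $\{Tg\geq s\}\subseteq\Theta(K)$. In both cases the same argument for $T^{-1}$ yields the opposite inclusion.

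\medskip

Suppose that $A=\infty$. We claim that $g\leq h$ holds if and only if $\|\psi-g\|\geq\|\psi-h\|$ for all $\psi\in X$ with $\|\psi\|\geq2\max\{\|g\|,\|h\|\}$. For such $\psi$ the two norms equal $\sup(\psi-g)$ and $\sup(\psi-h)$, which proves one implication. For the other, take for $\psi$ large multiples of $\chi_K$. This gives $\inf_Kg\leq\inf_Kh$ for all $K\in\Knn$, so $g\leq h$ a.e. By Lemma~\ref{le:ae} and passage to semicontinuous hulls, $g\leq h$ everywhere. Hence $T$ and $T^{-1}$ preserve order.

Two elements of $X$ have a common lower bound in $X$ exactly when the interiors of their closed supports meet. So $\supp g\subseteq\supp h$ holds if and only if every $\psi\in X$ with $\psi\leq g$ has a common lower bound with $h$. This relation is therefore also preserved by $T$ and $T^{-1}$. The functions $s\chi_K$ are exactly those $g\in X$ that dominate all $h\in X$ with $\supp h\subseteq\supp g$ and $\|h\|\leq\|g\|$. It follows that $T(s\chi_K)=s\chi_{\Theta(K)}$, where $\Theta$ is a bijection that does not depend on $s$ and preserves inclusion in both directions. The statement follows, since $K\subseteq\{g\geq s\}$ is equivalent to $s\chi_K\leq g$.
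\end{proof}

\subsection{Proof of Theorem~\ref{thm:infty}}
Every affinity induces a surjective isometry, and the last statement of the theorem is Example~\ref{ex:add}. Let $T$ be a surjective isometry and let $\Theta$ be as in Lemma~\ref{le:levels}.

For $K,L\in\Knn$ we have $K\subset\interior L$ if and only if every increasing sequence in $\Knn$ with least upper bound $L$ has a term that contains $K$. So $\Theta$ and $\Theta^{-1}$ preserve this relation. Given $x\in\Rn$, choose by compactness
$$z\in\bigcap_{r>0}\Theta(B(x,r))\qquad\text{and}\qquad x'\in\bigcap_{r>0}\Theta^{-1}(B(z,r)).$$
Then, for every $K\in\Knn$,
$$x\in\interior K\quad\Longrightarrow\quad z\in\interior\Theta(K)\quad\Longrightarrow\quad x'\in\interior K.$$
Hence $x'=x$ and both implications are equivalences. This determines $z=\alpha(x)$ uniquely. By symmetry $\alpha$ is a bijection of $\Rn$, and $\alpha(\interior K)=\interior\Theta(K)$ for all $K\in\Knn$. Therefore $\alpha$ is a homeomorphism with $\Theta(K)=\alpha(K)$, and Lemma~\ref{le:levels} gives $T(\zeta(u))=\zeta(u\circ\alpha^{-1})$ for all $u\in\CV{n}$.

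In particular, $u\circ\alpha^{-1}$ is convex for $u(x)=\pm x_i+\Ind_{Q_j}(x)$. So every coordinate of $\alpha^{-1}$ is affine on the convex sets $\alpha(Q_j)$, which increase to $\Rn$. Thus $\alpha$ is an affinity.\hfill$\square$

\end{document}
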